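\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\rad}{rad}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{inputI}{Theorem I}
\newtheorem*{inputII}{Theorem II}
\title{CARMICHAEL NUMBERS, THEIR RADICAL WEAKENING, AND THE ERD\H{O}S HEURISTIC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
If $n-1$ behaved like a random integer, the number $C(x)$ of Carmichael numbers up to $x$ would be about $\sum_{n\le x}1/\lambda(n)$. Using two recently announced theorems on primes, we show that this prediction is correct up to a factor $\exp((\log x)^{o(1)})$. The same holds for pseudoprimes to a fixed base, and for the number $K(x)$ of composite $n\le x$ with $\rad(\varphi(n))\mid n-1$. We deduce that $K(x)$ and $C(x)$ have the same rough size, and that Pomerance's conjectures on Carmichael numbers and on popular totients are equivalent. Assuming a conjecture on the least prime in a progression, we also prove $K(x)/C(x)=\exp((\log x)^{1/2+o(1)})$, a sharp form of a conjecture of McNew.
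\end{abstract}
\maketitle

\section{Introduction}
No composite $n$ is known which satisfies Lehmer's condition $\varphi(n)\mid n-1$ \cite{Lehmer}. There are three familiar ways to relax it, each replacing $\varphi(n)$ by a divisor. The exponent $\lambda(n)$ of $(\mathbb Z/n\mathbb Z)^\times$ gives the Carmichael numbers. The order $\ell_a(n)$ of a fixed $a\ge2$ modulo $n$ gives the pseudoprimes to base $a$. The product $\kappa(n)=\rad(\varphi(n))$ of the primes dividing $\varphi(n)$ gives a set introduced by Grau and Oller-Marc\'en \cite{Grau}. Let $C(x)$, $P_a(x)$ and $K(x)$ count the composite solutions up to $x$ in these three cases, and put
\[L(x)=\exp\left(\log x\,\frac{\log\log\log x}{\log\log x}\right).\]

Erd\H{o}s \cite{Erdos} conjectured that $C(x)=x^{1-o(1)}$. His reason was that products of primes $p$ with $p-1\mid M$ ought to be equidistributed modulo $M$. Pomerance \cite{Pom81} proved $C(x)\le x/L(x)^{1+o(1)}$ and conjectured equality. He had obtained the same bound, and made the same conjecture, for the largest number of solutions to $\varphi(n)=v$ with $v\le x$ \cite{Pom80}. McNew \cite{McNew} extended the bound to $K(x)$ and conjectured that $K(x)/C(x)\to\infty$. His weaker conjecture $K(x)-C(x)\to\infty$ was settled in \cite{MW}.

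Alford, Granville and Pomerance \cite{AGP} showed that $C(x)\to\infty$. Erd\H{o}s's conjecture was proved in 2026 by Kohlmeyer, Kruer, Howe and Huffman \cite{Lean}. Granville \cite{Granville} gave a second proof, and derived Pomerance's conjecture from a hypothesis on primes $p$ with $p-1$ very smooth. The known upper and lower bounds remain far apart, and they do not tell us whether $K(x)$ and $C(x)$ are close.

We compare each count directly with its heuristic value, without needing to know the size of either. Theorem \ref{main} states that $C(x)$, $P_a(x)$ and $K(x)$ agree with
\[\sum_{n\le x}\frac1{\lambda(n)},\qquad \sum_{\substack{n\le x\\(n,a)=1}}\frac1{\ell_a(n)},\qquad \sum_{n\le x}\frac1{\kappa(n)}\]
up to a factor $\exp((\log x)^{o(1)})$. We deduce in Theorem \ref{compare} that $K(x)=C(x)L(x)^{o(1)}$. Theorem \ref{popular} shows that the two conjectures of Pomerance and the tightness of McNew's bound are all equivalent. Theorem \ref{ratio} gives $K(x)/C(x)=\exp((\log x)^{1/2+o(1)})$ under a weak form of Heath-Brown's conjecture on least primes. We do not prove Pomerance's conjectures, and our proof of McNew's is conditional.

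All four theorems use the following two results. Write $P(n)$ for the largest prime factor of $n$.

\begin{inputI}[\cite{Smooth,PD}]
For each fixed $\beta>0$ there are $z^{1-o(1)}$ primes $p\le z$ with $P(p-1)\le z^\beta$.
\end{inputI}

\begin{inputII}[\cite{Quasi}]
There is an absolute constant $\Theta\in[1/2,1)$ such that no Dirichlet $L$-function has a zero with real part greater than $\Theta$.
\end{inputII}

Both come from 2026 preprints, and a reader who does not yet regard them as established should treat them as hypotheses. The proof in \cite{Granville} uses Theorem I and the case $\Theta=1/2$. Any $\Theta<1$ will do here. By the explicit formula, Theorem II gives
\begin{equation}\label{psi}
\sum_{n\le z}\Lambda(n)\chi(n)\ll z^{\Theta}\log^2(qz)
\end{equation}
for every nonprincipal character $\chi$ modulo $q$ and $z\ge2$.

The main new step is a partition of the integers into product sets on which the modulus $\lambda(n)$, $\ell_a(n)$ or $\kappa(n)$ is constant. On each such set we use two devices from \cite{Granville}, a paper which builds on \cite{Lean,Larsen}. These are a Hal\'asz--Montgomery count of large character sums, and auxiliary primes which damp those sums.

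Throughout, $p$ and $q$ denote primes, $x$ is large, $y=\log x$ and $Y=\log y$. For a set of primes $\cQ$, let $\langle\cQ\rangle$ be the set of positive integers with all prime factors in $\cQ$.

\section{The Counting Formula}\label{sec:main}
Let $f$ be one of $\lambda$, $\kappa$, $\ell_a$. In the last case all arguments of $f$ are understood to be coprime to $a$, and constants may depend on $a$. Put
\[N(x)=\#\{n\le x \text{ composite}: f(n)\mid n-1\},\qquad S(x)=S_f(x)=\sum_{n\le x}\frac1{f(n)}.\]

\begin{theorem}\label{main}
For every $\epsilon>0$,
\[N(x)=S(x)\exp\big(O_\epsilon((\log x)^\epsilon)\big).\]
Moreover, all but $o(N(x))$ of the integers counted by $N(x)$ satisfy $P(n)\le\exp((\log x)^\epsilon)$.
\end{theorem}

The proof occupies this section. Set $\theta=(1-\Theta)/4$ and $D=1/\theta\ge8$. Fix $0<\epsilon\le\theta/10$, and let
\[\delta=\epsilon/100,\qquad s=1-3\epsilon,\qquad Z=\exp(y^{9\epsilon}),\qquad B=\exp(y^{4D\epsilon}).\]
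Implied constants may depend on $\epsilon$. Since $\epsilon$ can be taken arbitrarily small, the first assertion will follow from $N(x)=S(x)B^{O(1)}$.

\subsection*{Preliminary estimates}
Each of our functions satisfies
\begin{equation}\label{basic}
f(n)\mid\varphi(n),\qquad f([m,n])=[f(m),f(n)],\qquad f(mn)\le mf(n).
\end{equation}
Also, for fixed $0<\rho<1$,
\begin{equation}\label{fibre}
\#\{p\le z:f(p)=d\}\ll_\rho z^\rho d^{1-2\rho}.
\end{equation}
Indeed, the left side is at most $(z/d)^\rho$ for $\lambda$, and at most $z^\rho\prod_{q\mid d}(q^\rho-1)^{-1}$, with $d$ squarefree, for $\kappa$. For $\ell_a$ it is $O(\min(d,z/d))$, since $p\mid a^d-1$ and $d\mid p-1$.

Let $\cQ$ be any set of at most $y$ primes. Summing \eqref{fibre} with $\rho=1-4\epsilon$ over $d\in\langle\cQ\rangle$ gives
\begin{equation}\label{few}
\#\{p\le z:f(p)\in\langle\cQ\rangle\}\le z^{1-4\epsilon}\exp(O(y^{8\epsilon})).
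\end{equation}
By partial summation,
\begin{equation}\label{tail}
\sum_{p>Z,\ f(p)\in\langle\cQ\rangle}p^{-s}\le1.
\end{equation}

Next we recall Erd\H{o}s's construction. Fix $u>1$, and put $z=y^u$ and $w=y^{1-1/u}$. By Theorem I there are $z^{1-o(1)}$ primes $p\le z$ with $P(p-1)\le w$. The numbers $p-1$ have a common multiple $M\le z^w\le x^{1/Y}$. Products of $r=\lfloor y/\log z\rfloor$ distinct such primes give at least $(z^{1-o(1)}/r)^r\ge x^{1-1/u-o(1)}$ integers $n\le x$ with $f(n)\mid M$. Hence
\begin{equation}\label{big}
S(x)=x^{1-o(1)}.
\end{equation}

Finally, the method of \cite{Pom81,McNew} shows that
\begin{equation}\label{largef}
\#\{n\le x\text{ composite}:f(n)\mid n-1,\ f(n)>x^\delta\}\ll x^{1-\delta/9}.
\end{equation}
To see this, suppose first that $n=pm$ with $p>x^{\delta/3}$. Then $m>1$ and $m\equiv1\pmod{f(p)}$, leaving at most $x/(pf(p))$ values of $m$. By \eqref{fibre} we have $\sum_{p\le z}1/f(p)\ll z^{2/3}$, so these $n$ number $O(x^{1-\delta/9})$. Any other $n>x^{1-\delta/3}$ has a divisor $d\in(x^{1-2\delta/3},x^{1-\delta/3}]$, and $f(d)>x^{\delta/3}$ by \eqref{basic}. The conditions $d\mid n$ and $f(d)\mid n-1$ allow at most $1+x/(df(d))$ values of $n$. Summing over $d$ gives $O(yx^{1-\delta/3})$.

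\subsection*{Product sets}
Let $z(p)$ be the least number of the form $e^{j/y}$, $j\in\mathbb Z$, which is at least $p$. An \emph{arrangement} of $n$ is a factorization $n=n_0p_1\cdots p_r$, where $n_0$ is the squarefull part of $n$ and the remaining primes are listed in any of the $r!$ orders. Its \emph{type} consists of $n_0$, $r$, and the numbers
\[z_i=z(p_i),\qquad F_i=f(n_0p_1\cdots p_i)\qquad(1\le i\le r).\]
Given a type, put $F_0=f(n_0)$, $F=F_r$ and
\[\mathcal P_i=\{p:\ p\nmid n_0,\ z(p)=z_i,\ [F_{i-1},f(p)]=F_i\}.\]
By \eqref{basic}, \emph{the arrangements of this type are exactly the elements of $\mathcal P_1\times\dots\times\mathcal P_r$ with distinct entries}. All of them have $f(n)=F$. If $r\le y$, the corresponding integers lie within a factor $e$ of one another.

Let $R$ be the set of indices $i$ with
\[y^{1/\epsilon}\le z_i\le Z\qquad\text{and}\qquad|\mathcal P_i|\ge z_i^{1-\epsilon}.\]
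Call the type \emph{good} if $r\le y$, $F\le x^\delta$ and $\prod_{i\in R}z_i\ge x^{1/4}$. Let $g(n)$ be the proportion of the arrangements of $n$ whose type is good.

\begin{lemma}\label{good}
Uniformly for $x^{1/2}\le t\le x$,
\[\sum_{\substack{n\le t\\ f(n)\le x^\delta}}(1-g(n))\le tx^{-\delta+o(1)},\qquad\text{and so}\qquad \sum_{n\le t}\frac{1-g(n)}{f(n)}\le tx^{-\delta/2}.\]
\end{lemma}
\begin{proof}
There are $O(tx^{-\delta})$ integers $n\le t$ with $n_0>x^{2\delta}$. With $k=\lceil\delta y/Y\rceil$, at most $t(Y+O(1))^k/k!=tx^{-\delta+o(1)}$ have $r\ge k$. Discard both sets.

We count the remaining types with $F\le x^\delta$. Given $n_0$ and $r$, there are at most $(y^2+1)^r$ choices for the $z_i$. The integers $F_i/F_{i-1}$ have product at most $x^\delta$, so there are at most $x^\delta(1+\delta y)^r$ choices for them. As $y^r\le x^\delta$, there are at most $x^{7\delta}$ types. Those with $\prod|\mathcal P_i|\le tx^{-8\delta}$ therefore account for at most $tx^{-\delta}$ arrangements.

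Any other type of an integer $n\le t$ satisfies
\[\prod z_i>x^{1/2-8\delta},\qquad \prod\frac{z_i}{|\mathcal P_i|}\le ex^{8\delta},\]
and each factor in the last product is at least $1$. Thus the $z_i$ with $|\mathcal P_i|<z_i^{1-\epsilon}$ have product $O(x^{8\delta/\epsilon})$. By \eqref{few}, applied to the primes dividing $F$, these include all $z_i>Z$. The $z_i<y^{1/\epsilon}$ have product at most $x^{\delta/\epsilon}$. Since $8\delta+9\delta/\epsilon<1/4$, the type is good.
\end{proof}

Write $\mu_i(\chi)$ for the mean of a character $\chi$ over $\mathcal P_i$.

\begin{lemma}\label{chars}
For each good type there is a set $\cX$ of at most $yZ$ nonprincipal primitive characters, of conductor at most $x$, with the following property. If $M\le x^{2\delta}$ and $R'\subseteq R$ omits at most two indices, then, uniformly,
\[\sideset{}{'}\sum_{\chi\bmod M}\ \prod_{i\in R'}|\mu_i(\chi)|=o(1).\]
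Here the sum is over the nonprincipal characters not induced by a member of $\cX$.
\end{lemma}
\begin{proof}
Take $i\in R$, and write $z=z_i$ and $\mathcal P=\mathcal P_i$. Let $\chi_1,\dots,\chi_J$ be the nonprincipal primitive characters of conductor at most $x$ with $|\mu_i(\chi_j)|\ge z^{-\theta}/2$. For suitable $c_j$ of modulus $1$, Cauchy's inequality and \eqref{psi} give
\[\tfrac14J^2z^{-2\theta}|\mathcal P|\le\sum_{n\le z}\Lambda(n)\Big|\sum_jc_j\chi_j(n)\Big|^2\ll Jz+J^2z^{1-4\theta}y^2.\]
Since $|\mathcal P|\ge z^{1-\epsilon}$ and $y\le z^\epsilon$, the last term is negligible compared with the left side. Hence $J\ll z^{2\theta+\epsilon}$, and $J\le Z$. Let $\cX$ consist of these characters, for all $i\in R$.

Passing from a primitive character to the one it induces modulo $M$ changes $\mu_i$ by at most $y/|\mathcal P_i|\le z_i^{-\theta}/2$. So each of the at most $x^{2\delta}$ terms in the sum is bounded by $\prod_{i\in R'}z_i^{-\theta}\le Z^2x^{-\theta/4}$.
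\end{proof}

\subsection*{The upper bound}
Fix a good type, and fix distinct primes $p_i\in\mathcal P_i$ for $i\notin R$. Choose $p_i\in\mathcal P_i$ for $i\in R$ independently and uniformly. The probabilities of the events $p_i=p_j$, $i<j$, sum to at most
\begin{equation}\label{collide}
r^2/\min_{i\in R}|\mathcal P_i|\le y^{3-1/\epsilon}=o(1).
\end{equation}
By orthogonality and Lemma \ref{chars}, the probability that $n_0p_1\cdots p_r\equiv1\pmod F$ is at most $(yZ+2)/\varphi(F)$. So the proportion of arrangements of this type with $f(n)\mid n-1$ is at most $B/F$.

Sum with weight $1/r!$ over the good types which occur for some $n\le x$. Using \eqref{largef} and Lemma \ref{good} for the other arrangements, we obtain
\begin{equation}\label{upper}
N(x)\le B\,S(ex)+O(x^{1-\delta/9}).
\end{equation}
For any $V$, the same argument gives \eqref{upper} with the left side restricted to $P(n)>V$ and the sum $S(ex)$ restricted to $P(n)>V/e$.

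\subsection*{The lower bound}
Let $\cH=\cH_f$ be the set of squarefree $n$ which are coprime to $f(n)$ and have all prime factors in $(y^D,Z]$. This set is closed under taking divisors. Put
\[H(t)=H_f(t)=\sum_{n\in\cH,\ n\le t}\frac1{f(n)}.\]

\begin{lemma}\label{lower}
We have $B\,N(x)\ge H(x/B)-x^{1-\delta/2}$.
\end{lemma}
\begin{proof}
Take a good arrangement of some $n\in\cH$ with $n\le x/B$. Fix its type and its primes $p_i$ with $i\notin R$. Note that $n_0=1$.

Let $k=\lceil4\log(4yZ)\rceil$, so that $k\le y$ and $y^{Dk}\le B/3$. Consider the primes $q\in(y^D/2,y^D]$, with any $2y$ or fewer deleted. Since $y^{D(1-\Theta)}=y^4$, \eqref{psi} shows that each $\chi\in\cX$ has mean $o(1)$ on these primes. By Cauchy's inequality the mean of $|1+\chi(q)|/2$ is at most $3/4$. Choosing one at a time, we find distinct primes $q_1,\dots,q_k$ in this interval, none dividing $F$, with
\begin{equation}\label{damp}
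\sum_{\chi\in\cX}\prod_{j=1}^k\frac{|1+\chi(q_j)|}2\le(3/4)^kyZ\le\frac14.
\end{equation}

Let $M=[F,q_1-1,\dots,q_k-1]\le FB/3$. Each $q_j$ is coprime to $M$, since every $q_l-1$ is even and less than $2q_j$. The fixed primes $p_i$ are also coprime to $M$, as $n\in\cH$.

Choose the $p_i$, $i\in R$, at random as before. Independently choose a uniformly random divisor $Q$ of $q_1\cdots q_k$. For $R'$ as in Lemma \ref{chars} and $(c,M)=1$,
\[\varphi(M)\Pr\Big(cQ\prod_{i\in R'}p_i\equiv1\ (\mathrm{mod}\ M)\Big)=\sum_{\chi\bmod M}\chi(c)\prod_{i\in R'}\mu_i(\chi)\prod_{j=1}^k\frac{1+\chi(q_j)}2.\]
The principal character contributes $1-o(1)$, since $M$ has at most $y$ prime factors. By \eqref{damp} and Lemma \ref{chars}, the whole expression lies between $1/2$ and $3/2$.

The case $R'=R$ shows that $n'=Qp_1\cdots p_r$ is $1$ modulo $M$ with probability at least $1/(2\varphi(M))$. Conditioned on the values of any two of the $p_i$, this probability is at most $3/(2\varphi(M))$. By \eqref{collide}, the probability that $n'\equiv1\pmod M$ and the $p_i$ are distinct is therefore at least $1/(3\varphi(M))\ge1/(BF)$. In this event $n'$ is squarefree and composite, $n'\le x$, and $f(n')\mid M\mid n'-1$.

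Thus our fixed data produce at least $(BF)^{-1}\prod_{i\in R}|\mathcal P_i|$ successful lists $(Q,p_1,\dots,p_r)$, while at most $\prod_{i\in R}|\mathcal P_i|$ arrangements share these data. Different data produce different lists. An integer $n'$ determines $Q$, which is its $y^D$-smooth part, so it determines $r$ and arises from at most $r!$ lists. Summing over the data with weight $1/r!$ gives
\[B\,N(x)\ge\sum_{n\in\cH,\ n\le x/B}\frac{g(n)}{f(n)},\]
and Lemma \ref{good} finishes the proof.
\end{proof}

\subsection*{Comparing the two bounds}
First we note that, for $t,T\ge1$,
\begin{equation}\label{down}
H(Tt)\le TZ\,H(t).
\end{equation}
Indeed, if $n\in\cH$ and $n\le Tt$, then the least $d\mid n$ with $n/d\le t$ is at most $TZ$, and $f(n/d)\le f(n)$. The same proof works for any subset of $\cH$ closed under taking divisors.

For later use we bound a sum slightly larger than $S(t)$, namely
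\[S^*(t)=\sum_{n\le t}\frac1{f(\rad(n))}.\]

\begin{lemma}\label{growth}
We have $H(x)=x^{1-o(1)}$, and uniformly for $T\ge1/e$,
\[S^*(x/T)\le B^{O(1)}T^{2\epsilon-1}H(x).\]
For $Z\le V\le x$, the terms of $S^*(ex)$ with $P(n)>V$ sum to at most $B^{O(1)}V^{-\epsilon}H(x)$.
\end{lemma}
\begin{proof}
Put $H_0=H(x)+x^{1-\delta/2}$. We first show that
\begin{equation}\label{up}
H(x/T)\le BT^{2\epsilon-1}H_0\qquad(T\ge1/e).
\end{equation}
For $T\le1$ use \eqref{down}, and for $T>x^{1/2}$ use $H(x/T)\le x/T$. In the remaining range, the terms with $g(n)=0$ contribute at most $x^{1-\delta/2}/T$ by Lemma \ref{good}.

For each other $n$ choose a good arrangement and an index $i\in R$. Group these $n$ by the value $z=z_i$, which gives at most $y^2$ groups. Let $j=\lfloor\log T/\log z\rfloor$. Multiply $n$ by an ordered list of $j$ distinct primes of $\mathcal P_i$ not dividing $nf(n)$. There are at least $(z^{1-\epsilon}/2)^j$ lists, and each gives an $n'\in\cH$ with $n'\le x$ and $f(n')=f(n)$. Within a group each $n'$ arises at most $\omega(n')^j\le(y/2)^j$ times. Since
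\[(z^{1-\epsilon}/y)^j\ge z^{(1-2\epsilon)j}\ge T^{1-2\epsilon}/Z,\]
each group contributes at most $ZT^{2\epsilon-1}H(x)$. This proves \eqref{up}.

Now let $m$ be a uniformly random residue modulo $\lfloor ex\rfloor!$, so that $\Pr(d\mid m)=1/d$ for $d\le ex$. Let $\cQ$ be the set of primes up to $ex$ dividing $m$. Then
\begin{equation}\label{poisson}
\Pr(|\cQ|\ge k)\le(Y+O(1))^k/k!,
\end{equation}
and in particular $\Pr(|\cQ|>y)\le x^{-2}$. For $t\le ex$, the sum $S^*(t)$ is the expected number of $n\le t$ with $f(\rad(n))\mid m$.

Write such an $n$ as $n_1n_2$, where $n_2$ is the product of the primes $p\,\|\,n$ with $y^D<p\le Z$ and $p\notin\cQ$. Then $n_2\in\cH$ and $f(n_2)\mid m$. A prime $p\,\|\,n_1$ is at most $y^D$, or lies in $\cQ$, or exceeds $Z$ and has $f(p)\in\langle\cQ\rangle$. If $|\cQ|\le y$, then by \eqref{tail} the sum of $n_1^{-s}$ over all possible $n_1$ is at most $\exp(O(y^{3D\epsilon}))\le B$. So each $n_2$ allows at most $B(t/n_2)^s$ values of $n_1$.

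Take expectations, and split into ranges $2^v\le t/n_2<2^{v+1}$. For $t=x/T\ge1$, \eqref{up} gives
\[S^*(t)\le1+2B\sum_{v\ge0}2^{vs}H(t/2^v)\le1+2B^2T^{2\epsilon-1}H_0\sum_{v\ge0}2^{-\epsilon v}.\]
With $T=1$, \eqref{big} now shows that $H(x)=x^{1-o(1)}$. Hence $H_0\le2H(x)$, and the stated bound follows. (It is trivial for $T>x$.) If $P(n)>V\ge Z$, then $n_1>V$, so only the ranges with $2^{v+1}>V$ occur. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{upper} and Lemma \ref{growth},
\[N(x)\le B^{O(1)}H(x)\le B^{O(1)}S(x).\]
By Lemma \ref{growth}, \eqref{down} and Lemma \ref{lower},
\[S(x)\le B^{O(1)}H(x)\le B^{O(1)}N(x).\]
Finally take $V=\exp(y^{5D\epsilon})$. The restricted form of \eqref{upper} and Lemma \ref{growth} bound the number of solutions with $P(n)>V$ by $B^{O(1)}V^{-\epsilon}H(x)+O(x^{1-\delta/9})$, which is $o(N(x))$.
\end{proof}

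\section{Comparing $K(x)$ with $C(x)$}
Theorem \ref{main} removes the congruence from the problem, leaving two sums of positive terms to compare. At the scale of $L(x)$, both are governed by a single modulus, as in Erd\H{o}s's construction. Let
\[E(x)=\max_{M\le x^{1/Y}}\#\{n\le x\text{ squarefree}:\lambda(n)\mid M\}.\]

\begin{theorem}\label{compare}
Both $C(x)$ and $K(x)$ equal $E(x)L(x)^{o(1)}$. In particular,
\[K(x)=C(x)L(x)^{o(1)}.\]
\end{theorem}
\begin{proof}
We have $x^{-1/Y}E(x)\le S_\lambda(x)\le S_\kappa(x)$ and $x^{1/Y}=L(x)^{o(1)}$. By Theorem \ref{main} it suffices to show that $S_\kappa(x)\le E(x)L(x)^{o(1)}$.

Fix $u\ge1$, and define
\[x^{\sigma_0}=E(x)x^{1/Y},\qquad\beta=\frac{4\log Y}{uY},\qquad\sigma=\sigma_0+\beta,\qquad U=x^{1/(2Y)}.\]
Then $x^\sigma=E(x)L(x)^{4/u+o(1)}$, and $\sigma_0=1+o(1)$ by the proof of \eqref{big}.

Let $M\le U^2$ and $2\le z\le U$. Suppose that $\nu$ primes $p\le z$ satisfy $p-1\mid M$, and let $r=\lfloor y/\log z\rfloor$. If $\nu\ge r$, then
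\[(\nu/r)^r\le\binom\nu r\le E(x)\le(x/z)^{\sigma_0}\le z^{r\sigma_0}.\]
So in every case $\nu\le yz^{\sigma_0}/\log z$. We use this dyadically for $p>y^u$, and estimate trivially for smaller $p$, to get
\begin{equation}\label{weight}
\sum_{p\le U,\ p-1\mid M}p^{-\sigma}\ll y^{o(1)}+\frac{y^{1-u\beta}}{u\beta Y}\ll\frac y{Y^4}\qquad(M\le U^2).
\end{equation}

We claim that for any set $\cQ$ of $k\le y$ primes and any $t\ge1$,
\begin{equation}\label{rankin}
\#\{n\le t:\kappa(n)\in\langle\cQ\rangle\}\le t^{\sigma+\alpha}\exp(O(y/Y^4)),
\end{equation}
where $\tau=kY^2/y$ and $\alpha=2\log(2+4\tau)/Y$.

To prove this, choose $M\in\langle\cQ\rangle$ with probability proportional to $M^{-\alpha}$. For $d\in\langle\cQ\rangle$ we have $\Pr(d\mid M)=d^{-\alpha}$, and given $d\mid M$, the quotient $M/d$ has the original distribution. The expectation of $\log M$ is
\[\sum_{q\in\cQ}\frac{\log q}{q^\alpha-1}\le\frac{y^{1/2}}\alpha+\frac{kY}{2(1+4\tau)}\le\frac{\log U}2.\]
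Here we split at $q=y^{1/2}$, using that the summand decreases in $q$ and is at most $1/\alpha$. Thus $\Pr(M\le U)\ge1/2$. For $p\le U$ with $p-1\in\langle\cQ\rangle$ it follows that
\[\Pr(p-1\mid M\text{ and }M\le U^2)\ge p^{-\alpha}/2.\]
Average \eqref{weight} over $M$, and use \eqref{tail} with $\epsilon=\theta/10$ for $p>U$. This gives
\[\sum_{p-1\in\langle\cQ\rangle}p^{-\sigma-\alpha}\ll y/Y^4.\]
Every $n$ counted in \eqref{rankin} is composed of these primes, so \eqref{rankin} follows by Rankin's method.

Now take $\cQ$ to be the random set in \eqref{poisson}. Then $S_\kappa(x)$ is the expectation of the left side of \eqref{rankin} at $t=x$. The event $|\cQ|>y$ contributes at most $1$. For $|\cQ|=k\le y$ we have $x^\alpha=(2+4\tau)^{2y/Y}$. If $\tau\ge1$, then \eqref{poisson} also gives
\[\Pr(|\cQ|=k)\le e^{-kY/2}=e^{-\tau y/(2Y)}.\]
Since $2\log(2+4\tau)-\tau/2$ is bounded above, each $k$ contributes at most $x^{\sigma+O(1/Y)}$. Hence $S_\kappa(x)\le E(x)L(x)^{4/u+o(1)}$, and $u$ was arbitrary.
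\end{proof}

\section{Popular Totients}
Let $A(x)=\max_{v\le x}\#\{n:\varphi(n)=v\}$. For $G\in\{A,C,K\}$ define $e_G(x)$ by $G(x)=x/L(x)^{e_G(x)}$. The upper bounds of \cite{Pom80,Pom81,McNew} say that $e_G(x)\ge1-o(1)$.

\begin{theorem}\label{popular}
The functions $e_A$, $e_C$ and $e_K$ have the same lower limit and the same upper limit in $[1,\infty]$. In particular, if one of $A(x)$, $C(x)$, $K(x)$ equals $x/L(x)^{1+o(1)}$, then all three do.
\end{theorem}
\begin{proof}
By Theorem \ref{compare}, $e_K(x)=e_C(x)+o(1)$. Grouping $n$ by the value of $\varphi(n)$, we find
\[\frac{S_\kappa(x)}{A(x)}\le\sum_{v\le x}\frac1{\rad(v)}\le x^{1/Y}\prod_q\Big(1+\frac1{q(q^{1/Y}-1)}\Big)\le x^{1/Y}e^{O(Y)}.\]
So $e_A(x)\le e_K(x)+o(1)$ by Theorem \ref{main}.

Conversely, let $x_1=\exp(y/Y^2)$ and $v\le x_1$. Every solution of $\varphi(n)=v$ has $n\le x_1y$. Apply \eqref{rankin} to the primes dividing $v$, for which $\tau=O(1)$. This gives $A(x_1)\le x_1^{\sigma+O(1/Y)}$. By Theorem \ref{compare},
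\[\sigma=1-\big(e_C(x)-4/u+o(1)\big)\frac{\log Y}Y.\]
Also $\log L(x_1)\sim(\log x_1)(\log Y)/Y$. Since $u$ is arbitrary, we get $e_A(x_1)\ge(1-o(1))e_C(x)$. As $x_1$ takes all large values when $x$ does, the theorem follows.
\end{proof}

\section{The Ratio $K(x)/C(x)$}
To separate $K(x)$ from $C(x)$ we need primes $p$ for which $p-1$ is very smooth and has a square factor. Heath-Brown \cite{HB} conjectured that the least prime in a reduced class modulo $d$ is $O(d\log^2d)$. Wright \cite{Wright} used a hypothesis of this kind to bound $C(x)$ from below. We need only the class $1$, and any power of the logarithm.

\begin{theorem}\label{ratio}
Suppose there is a constant $c$ such that for every $d\ge1$ some prime $p\equiv1\pmod d$ satisfies $p\le cd(\log3d)^c$. Then
\[K(x)/C(x)=\exp\big((\log x)^{1/2+o(1)}\big).\]
\end{theorem}
\begin{proof}
Fix $0<\gamma<1/10$, and let $\pi_d$ be the least prime congruent to $1$ modulo $d$. Take the $\epsilon$ of Section \ref{sec:main} so small that $4D\epsilon\le\gamma$ and $(\pi_d-1)/d\le y^\gamma$ for all $d\le yZ$. A given prime is then $\pi_d$ for at most $y^\gamma$ such $d$. By Section \ref{sec:main}, the quantities $N(x)$, $S_f(x)$ and $H_f(x)$ agree up to a factor $\exp(O(y^\gamma))$.

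\emph{The lower bound.} Let $w=y^{1/2-3\gamma}$, and let $\cR$ be the set of primes in $(w/2,w]$, so that $|\cR|\ge w/Y$. We show that
\begin{equation}\label{gain}
S_\kappa(x)\ge\tfrac12e^{w/20}H_\lambda(x).
\end{equation}
For $n\in\cH_\lambda$ let $\cR(n)=\{q\in\cR:q^2\nmid\lambda(n)\}$. Let $\cH'$ consist of those $n$ with $|\cR(n)|\ge|\cR|/2$, and let $H'$ be the corresponding part of $H_\lambda$. Outside $\cH'$ we have $\lambda(n)/\kappa(n)\ge(w/2)^{|\cR|/2}\ge e^{w/20}$. So \eqref{gain} holds unless $H'(x)\ge H_\lambda(x)/2$, which we now assume.

Put $j=\lceil w\rceil$ and $T=(y^\gamma w^2)^j=y^{(1-5\gamma)j}$. The set $\cH'$ is closed under taking divisors. By \eqref{down}, the $n\in\cH'$ with $x^{1/2}<n\le x/T$ contribute at least $H_\lambda(x)/(4TZ)$ to $H'$. Each has at least $y^{1-\gamma}/2$ prime factors.

For such an $n$, choose in order $j$ pairs $(p_i,q_i)$ with $p_i\mid n$ and $q_i\in\cR(n)$. We require the $p_i$ to be distinct, and also the primes $p_i'=\pi_{q_i^2(p_i-1)}$. A given $p_i'$ comes from at most $y^{2\gamma}$ pairs, because an integer $d\le yZ$ has at most $y^\gamma$ prime factors. So there are at least $y^{1-\gamma}w/(5Y)$ choices at each step. Put
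\[n'=n\prod_{i=1}^j\frac{p_i'}{p_i}\le nT\le x.\]
No $p_i'$ divides $n$, since $q_i^2\nmid\lambda(n)$. Thus $n'$ is squarefree, and $\kappa(n')\le\kappa(n)\prod_{q\le w}q\le4^w\lambda(n)$.

Given $n'$ and $\cR(n)$, we recognize the $p_i'$ as the primes $p\mid n'$ with $q^2\mid p-1$ for some $q\in\cR(n)$. Hence each $n'$ arises at most $2^wj^jy^{2\gamma j}$ times. It follows that
\[S_\kappa(x)\ge8^{-w}\Big(\frac{y^{1-3\gamma}w}{5Yj}\Big)^j\frac{H_\lambda(x)}{4TZ}\ge\Big(\frac{y^{2\gamma}}{80Y}\Big)^j\frac{H_\lambda(x)}{4Z},\]
which proves \eqref{gain}. Since $y^\gamma=o(w)$, we have $\log(K(x)/C(x))\gg y^{1/2-3\gamma}$.

\emph{The upper bound.} Let $b(p)$ be the squarefull part of $p-1$. For $n\in\cH_\kappa$, let $j(n)$ count the $p\mid n$ with $b(p)>y$. The least common multiple of the squarefull numbers up to $y$ is $\exp(O(y^{1/2}))$, so
\[\lambda(n)/\kappa(n)\le Z^{j(n)}\exp(O(y^{1/2})).\]
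Put $J=y^{1/2+5\gamma}$. The terms of $H_\kappa(x)$ with $j(n)\le J$ then sum to at most $\exp(O(y^{1/2+6\gamma}))S_\lambda(x)$.

Suppose that $j(n)=j>J$. List the primes concerned as $p_1,\dots,p_j$, in any of the $j!$ orders, and let $b_i=b(p_i)$. Replace each $p_i$ by $\pi_{(p_i-1)/b_i}$. The resulting integer $n'$, which need not be squarefree, satisfies
\[n'\le x\prod_{i=1}^j\frac{2y^\gamma}{b_i},\qquad\kappa(\rad(n'))\le4^{y^\gamma}\kappa(n).\]
Given $n'$ and $b_1,\dots,b_j$, there are at most $y^{1+\gamma}$ possibilities for each $p_i$, and these determine $n$. By Lemma \ref{growth} with $f=\kappa$, the terms with $j(n)>J$ therefore sum to at most
\[\exp(O(y^\gamma))\,H_\kappa(x)\sum_{j>J}\frac1{j!}\Big(2y^{1+2\gamma}\sum_{\substack{b>y\\ b\text{ squarefull}}}b^{2\epsilon-1}\Big)^j.\]
There are $O(t^{1/2})$ squarefull numbers up to $t$, so the expression in parentheses is $O(y^{1/2+4\gamma})$. The sum over $j$ is thus at most $e^{-J}$, and these terms make up less than half of $H_\kappa(x)$. Hence $\log(K(x)/C(x))\ll y^{1/2+6\gamma}$. Letting $\gamma\to0$ completes the proof.
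\end{proof}

\section{Conjectures}
From the table in \cite{McNew}, $\log(K(x)/C(x))$ is about $3.59$ at $x=10^6$ and $5.17$ at $x=10^{11}$. The corresponding values of $(\log x)^{1/2}$ are $3.72$ and $5.03$. This fits Theorem \ref{ratio}, though the range is too short to carry much weight.

\begin{conjecture}
The conclusion of Theorem \ref{ratio} holds without its hypothesis.
\end{conjecture}

The main obstacle to an asymptotic formula in Theorem \ref{main} is the set $\cX$. We cannot rule out that the primes $p$ with $p-1$ very smooth are biased with respect to a few characters. We expect that they are not, which suggests the following.

\begin{conjecture}
For $f=\lambda$ and $f=\kappa$,
\[N(x)\sim\sum_{\substack{n\le x\\(n,\varphi(n))=1}}\frac1{\varphi(f(n))}.\]
\end{conjecture}

\end{document}
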